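# Molchanov's criterion for complex potentials in a half-plane, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for compactness of the resolvent of $-\Delta+V$ on an arbitrary open subset of $\mathbb R^n$. It applies to complex, possibly distributional, potentials satisfying a Gårding inequality, and in particular to every $V\in L^1_{loc}$ with $\operatorname{Re}V\ge0$. We also prove two-sided singular value estimates and a criterion for each Schatten class. On the half-line this extends Tumanov's criteria from sectors of opening less than $\pi$ to closed half-planes. We show that no larger sector is possible.

## 1. Known results

For $V\ge0$, Molchanov [M] proved that $-\Delta+V$ has compact resolvent if and only if
$$\inf_F\int_{Q\setminus F}V\to\infty$$
as a cube $Q$ of any fixed size goes to infinity. Here $F$ ranges over compact sets with $\operatorname{cap}F\le\gamma\operatorname{cap}\bar Q$, where $\gamma$ is small; for $n=1$ one takes $F=\emptyset$. Maz'ya and Shubin [MS] showed that every $\gamma\in(0,1)$ works.

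Consider next $-y''+qy$ on $\mathbb R_+$ with complex $q$. For $-\pi<\alpha\le\beta<\pi$ put
$$\Sigma_{\alpha,\beta}=\{re^{i\theta}:r\ge0,\ \alpha\le\theta\le\beta\}.$$
Extending work of Lidskii [L], Tumanov [T1, Theorem 2] proved the following. Suppose that $q\in L^1_{loc}$ and, for some constant $q_0$,
$$q(x)-q_0\in\Sigma_{\alpha,\beta}\quad\text{for large }x,\tag{1}$$
with $\beta-\alpha<\pi$. Then the resolvent is compact if and only if $\int_x^{x+d}|q|\to\infty$ for all $d>0$. He also showed that this fails for $\beta-\alpha=\pi$.

In [T2] he treated $q=s'$ with $s\in L^2_{loc}[0,\infty)$. He proved that the condition
$$\omega(x,d):=\min_{c\in\mathbb C}\int_x^{x+d}|s-c|^2\to\infty\quad(x\to\infty)\quad\text{for every }d>0\tag{O}$$
is always necessary. (He writes it with a double integral, equal to $2d\,\omega$.) He proved it sufficient when, for some $d_0>0$ and some uniformly locally square integrable $f_1,f_2$,
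$$s(x)+f_1(x)-s(t)-f_2(t)\in\Sigma_{\alpha,\beta}\qquad(0\le x-t\le d_0),\tag{2}$$
again with $\beta-\alpha<\pi$. Both sufficiency proofs pass to the real part of a strictly sectorial form. That reduction is unavailable for a purely imaginary potential of changing sign.

For accretive potentials in $\mathbb R^n$, sufficient conditions for a compact or Schatten class resolvent are known under regularity or multiplier hypotheses; see [AH], [HN] and the recent papers [ABM], [GS]. For real potentials unbounded below, Zelenko [Z] gives necessary conditions and sufficient conditions. To my knowledge, no necessary and sufficient condition on the potential was known for the class $\operatorname{Re}V\ge0$, even for $n=1$.

## 2. New results

Let $\Omega\subset\mathbb R^n$ be open and nonempty, $n\ge1$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. The distributional pairing $\langle\cdot,\cdot\rangle$ and the dot product are bilinear. Let
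$$V=\operatorname{div}\Gamma_0+g_0,\qquad \Gamma_0\in L^2_{loc}(\Omega;\mathbb C^n),\quad g_0\in L^1_{loc}(\Omega).$$
Our only assumption is that for some $a\in\mathbb C$ with $|a|=1$, some $0<\kappa\le1$ and some $b\ge0$,
$$\operatorname{Re}\Big[a\big(\|\nabla\phi\|^2+\langle V,|\phi|^2\rangle\big)\Big]\ge\kappa\|\nabla\phi\|^2-b\|\phi\|^2,\qquad\phi\in C_c^\infty(\Omega).\tag{G}$$
This holds with $\kappa=\operatorname{Re}a$ if $V\in L^1_{loc}$ takes values in a half-plane $\operatorname{Re}(az)\ge-b$ with $\operatorname{Re}a>0$. It places no restriction on $\operatorname{Im}(aV)$. Section 3 constructs the Dirichlet realization $L$ of $-\Delta+V$, for which $aL+b$ is m-accretive.

Cubes are open and parallel to the axes, and $2Q$ is the concentric double of $Q$. For compact $F\subset\bar Q$ put
$$\operatorname{cap}F=\inf\Big\{\int|\nabla h|^2:\ h\in\operatorname{Lip}_c(2Q),\ 0\le h\le1,\ h=1\text{ near }F\Big\}.$$
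Fix any $\gamma\in(0,1)$. Call $F$ *negligible* if $F\supset\bar Q\setminus\Omega$ and $\operatorname{cap}F\le\gamma\operatorname{cap}\bar Q$. Define
$$\mu(Q)=\inf\Big\{\int_{Q\setminus F}\big(|\Gamma|^2+|g|\big):\ F\text{ negligible},\ V=\operatorname{div}\Gamma+g\text{ in }Q\setminus F\Big\},$$
with $\inf\emptyset=\infty$. Allowing only $\Gamma=0$ would give Molchanov's functional for $|V|$. The field $\Gamma$ accounts for cancellation.

**Theorem 1.** *Assume (G). Then $L$ has compact resolvent if and only if, for every $d>0$, $\mu(Q)\to\infty$ as the cube $Q$ of side $d$ goes to infinity.*

Let $N(\lambda)\le\infty$ be the dimension of the spectral subspace of $|L|=(L^*L)^{1/2}$ for $[0,\lambda]$. Fix $K\ge1$. Let $\mathcal N_K(d)\le\infty$ be the number of lattice cubes $Q=d(j+(0,1)^n)$, $j\in\mathbb Z^n$, with $\mu(Q)\le Kd^{n-2}$.

**Theorem 2.** *Assume (G). There are $c,C>0$, depending only on $n,\gamma,\kappa,K$, such that*
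$$N(cd^{-2})\le\mathcal N_K(d)\le N(Cd^{-2})\qquad\text{whenever }bd^2\le c.\tag{3}$$
*Moreover:*

*(a) For $0<p<\infty$, the resolvent is in the Schatten class $\mathfrak S_p$ if and only if $\sum_{k\ge0}4^{-kp}\mathcal N_K(2^{-k})<\infty$.*

*(b) Let $b=0$ and $d_*=\sup\{d:\mathcal N_K(d)>0\}$. Then $L$ is boundedly invertible if and only if $d_*<\infty$. In that case $d_*^2/C\le\|L^{-1}\|\le d_*^2/c$.*

On the half-line let $q=s'$ with $s\in L^2_{loc}[0,\infty)$. Following [SS], put $y^{[1]}=y'-sy$ and $l(y)=-(y^{[1]})'-sy'$, and let
$$\mathscr D=\{y\in L^2(\mathbb R_+):\ y,y^{[1]}\in AC_{loc}[0,\infty),\ l(y)\in L^2\}.$$
Let $L_U$ be the restriction of $l$ to those $y\in\mathscr D$ with $U(y):=Ay(0)+By^{[1]}(0)=0$, where $(A,B)\in\mathbb C^2\setminus\{0\}$. For $q\in L^1_{loc}[0,\infty)$ and $s=\int_0^xq$, these are the operators of [T1].

**Theorem 3.** *Suppose $q$ satisfies (G) on some interval $(x_0,\infty)$. This is so if (1) or (2) holds with $\beta-\alpha\le\pi$. Then every $L_U$ has nonempty resolvent set, and its resolvent is compact if and only if (O) holds. The resolvent is in $\mathfrak S_p$ if and only if*
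$$\sum_{k\ge0}4^{-kp}\,\#\{j\ge1:\ \omega(j2^{-k},2^{-k})\le2^{k+2}\}<\infty.$$

**Theorem 4.** *Let $\Sigma$ be a closed sector with vertex $0$ which contains $-1$ or has opening greater than $\pi$. There is a locally bounded $q:[0,\infty)\to\Sigma$ satisfying (O) whose minimal operator has no extension with compact resolvent.*

Thus the sectors on which (O) is a criterion are exactly the $\Sigma_{\alpha,\beta}$ with $\beta-\alpha\le\pi$. The requirement $\kappa>0$ cannot be dropped either: [T2, Theorem 5] yields a semibounded operator satisfying (O) whose resolvent is not compact.

**Sources of the methods.** Writing a potential as a divergence is central to the form boundedness theory of Maz'ya and Verbitsky [MV]. The Riccati substitution $\nabla u/u$ is classical and is used for discreteness problems in [Z]. Counting cubes is familiar from the self-adjoint theory [F]. Our truncated test functions are in the style of Brezis–Browder [BB] and of the theory of renormalized solutions. The new steps are Lemmas 6 and 8, which use the equation $Lu=f$ in place of a quadratic form.

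## 3. The operator

Functions on $\Omega$ are extended by zero. Let $\mathcal T$ be the algebra of bounded $H^1$ functions with compact support in $\Omega$. For $\phi\in\mathcal T$ set
$$\langle V,\phi\rangle=\int(g_0\phi-\Gamma_0\cdot\nabla\phi).$$
Say that $\phi_k\to\phi$ *tamely* if the $\phi_k$ are supported in a fixed compact subset of $\Omega$, are bounded in $H^1\cap L^\infty$, and converge a.e. Their gradients then converge weakly, so $\langle V,\phi_k\rangle\to\langle V,\phi\rangle$.

By mollification, (G) holds on $\mathcal T$. For the same reason, $\langle V,\phi\rangle$ can be computed from any representation $V=\operatorname{div}\Gamma+g$, with $\Gamma\in L^2$ and $g\in L^1$, valid near $\operatorname{supp}\phi$.

For $u\in H^1_0(\Omega)$ let $\mathcal T_u=\{\phi\in\mathcal T:u\phi\in\mathcal T\}$. We define $u\in D(L)$ and $Lu=f$ to mean that $u\in H^1_0(\Omega)$, $f\in L^2(\Omega)$, and
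$$\int\nabla u\cdot\nabla\phi+\langle V,u\phi\rangle=\int f\phi\qquad\text{for all }\phi\in\mathcal T_u.\tag{4}$$

Put $\eta(t)=\min\{1,(2-t)_+\}$ and $\eta_m(u)=\eta(|u|/m)$ for $m>0$. Then
$$|\nabla\eta_m(u)|\le|\nabla u|/m,\qquad|u\eta_m(u)|\le m,\qquad|\nabla(u\eta_m(u))|\le3|\nabla u|.\tag{5}$$
So for $\phi\in\mathcal T$ we have $\phi\eta_m(u)\in\mathcal T_u$, and $\phi\eta_m(u)\to\phi$ tamely and in $H^1$ as $m\to\infty$. In particular, $u$ determines $f$.

The operator $L$ is linear. Indeed, for $u_1,u_2\in D(L)$ and $\phi\in\mathcal T_{u_1+u_2}$, test both equations with $\phi\eta_m(u_1)\eta_m(u_2)$, add them, and let $m\to\infty$.

If $u\in D(L)$, $\chi\in C_c^\infty(\mathbb R^n)$ and $\phi\in\mathcal T_{\chi u}$, then $\chi\phi\in\mathcal T_u$. Using this test function in (4) gives
$$\chi u\in D(L),\qquad L(\chi u)=\chi Lu-2\nabla\chi\cdot\nabla u-u\Delta\chi.\tag{6}$$

**Proposition 5.** *For $u\in D(L)$,*
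$$\operatorname{Re}(aLu,u)\ge\kappa\|\nabla u\|^2-b\|u\|^2.\tag{7}$$
*For $\lambda>b$, the operator $aL+\lambda$ is onto. Hence $aL+b$ is m-accretive, and $L$ is closed and densely defined.*

*Proof. Approximation.* Let $u\in H^1_0(\Omega)$ and $h=|u|$. Choose real $\tilde h_k\in C_c^\infty(\Omega)$ converging to $h$ in $H^1$ and a.e. Then $h_k=\min\{(\tilde h_k)_+,h\}\in\mathcal T$ converges to $h$ in the same senses.

Put $\rho_k=h_k/(h+1/k)\in\mathcal T$. We have $0\le\rho_k\le1$, $|\rho_ku|\le h_k$, and $\rho_k\to1$ a.e. on $\{u\ne0\}$. Also
$$|u\nabla\rho_k|\le|\nabla h_k-\nabla h|+(1-\rho_k)|\nabla h|\to0\quad\text{in }L^2,$$
since gradients vanish a.e. on zero sets. Thus $\rho_ku$ and $\rho_k^2u$ lie in $\mathcal T$ and converge to $u$ in $H^1$.

*The inequality.* For $u\in D(L)$, take $\phi=\rho_k^2\bar u$ in (4). This gives
$$\langle V,|\rho_ku|^2\rangle\to(Lu,u)-\|\nabla u\|^2.$$
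Applying (G) to $\rho_ku$ and passing to the limit proves (7).

*Surjectivity.* Let $W=|\Gamma_0|^2+|g_0|$, and let $X$ be the Hilbert space $H^1_0(\Omega)\cap L^2(W\,dx)$. The approximation above shows that $\mathcal T$ is dense in $X$. The form
$$\mathfrak v(u,\phi)=\int\big(g_0u\phi-\Gamma_0\cdot(u\nabla\phi+\phi\nabla u)\big)$$
is bounded on $X$ and equals $\langle V,u\phi\rangle$ when $\phi\in\mathcal T_u$. So (G) extends to $X$.

Given $f\in L^2$, the Lax–Milgram lemma provides $u_k\in X$ with
$$a\int\nabla u_k\cdot\nabla\phi+a\,\mathfrak v(u_k,\phi)+\int(\lambda+W/k)u_k\phi=\int f\phi\qquad(\phi\in X).$$
By (G), the $u_k$ are bounded in $H^1_0$. Pass to a subsequence converging to some $u$ weakly in $H^1_0$ and a.e.

Fix $\phi\in\mathcal T_u$ and $m$, and test with $\phi\eta_m(u_k)$. By (5), $u_k\phi\eta_m(u_k)\to u\phi\eta_m(u)$ tamely, and the term containing $W/k$ tends to zero. The term containing $\nabla\eta_m(u_k)$ has modulus at most $\|\phi\|_\infty\|\nabla u_k\|^2/m$. Finally, $\eta_m(u_k)\nabla\phi\to\eta_m(u)\nabla\phi$ in $L^2$. Therefore
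$$\Big|a\int\eta_m(u)\nabla u\cdot\nabla\phi+a\langle V,u\phi\eta_m(u)\rangle+\int(\lambda u-f)\phi\eta_m(u)\Big|\le \frac Cm.$$
Letting $m\to\infty$ gives $(aL+\lambda)u=f$. ∎

Suppose $V\in L^1_{loc}$, $u\in H^1_0$, $Vu\in L^1_{loc}$, and $-\Delta u+Vu=f\in L^2$ in distributions. Then (4) follows by mollifying $\phi$. So $L$ extends the form sum for sectorial $V$ and the realization of [BK] for $\operatorname{Re}V\ge0$. By maximality, it coincides with them.

## 4. Local estimates

Rescaling a cube of side $d$ to a unit cube replaces $V$ by $d^2V(d\,\cdot)$, $b$ by $bd^2$, and $\mu(Q)$ by $d^{2-n}\mu(Q)$. It preserves $a$, $\kappa$ and negligibility. We therefore take $d=1$ in the proofs of this section.

**Lemma 6.** *There is $C_1=C_1(n,\gamma)\ge1$ with the following property. If $Q$ has side $d$ and $\mu(Q)>d^{n-2}$, then*
$$\int_Q|u|^2\le C_1\int_Q\big(d^2|\nabla u|^2+d^4|Lu|^2\big)\qquad\text{for all }u\in D(L).\tag{8}$$

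*Proof.* Put $f=Lu$ and $u_Q=\int_Qu$. Poincaré's inequality gives $\|u-u_Q\|_{L^2(Q)}\le\|\nabla u\|_{L^2(Q)}$. So it suffices to prove
$$\varepsilon^2|u_Q|^2\le\int_Q(|\nabla u|^2+|f|^2)$$
for some $\varepsilon=\varepsilon(n,\gamma)\in(0,1/4]$. Suppose this fails, and normalize $u_Q=1$. Then the integral on the right is less than $\varepsilon^2$, and $\|u-1\|_{H^1(Q)}<2\varepsilon$. We will show that $\mu(Q)\le1$.

*Step 1: a decomposition of $V$.* Choose $\zeta\in C_c^\infty(\mathbb C\setminus\{0\})$ with $\zeta(z)=1$ for $|z-1|\le1/2$, and let $H(z)=\zeta(z)/z$. For $\phi\in C_c^\infty(\Omega)$ we have $H(u)\phi\in\mathcal T_u$. So (4) gives
$$\langle V,\zeta(u)\phi\rangle=\int\big(fH(u)-\nabla u\cdot\nabla[H(u)]\big)\phi-\int H(u)\nabla u\cdot\nabla\phi.$$
Add $\langle V,(1-\zeta(u))\phi\rangle$, computed from $\Gamma_0$ and $g_0$. We obtain $V=\operatorname{div}\Gamma+g$ in $\Omega$, where
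$$\Gamma=H(u)\nabla u+(1-\zeta(u))\Gamma_0\in L^2_{loc}(\Omega),$$
$$g=fH(u)-\nabla u\cdot\nabla[H(u)]+(1-\zeta(u))g_0+\Gamma_0\cdot\nabla[\zeta(u)]\in L^1_{loc}(\Omega).$$
On $E=\{x\in Q:|u-1|<1/2\}$ these formulas reduce to
$$\Gamma=\frac{\nabla u}{u},\qquad g=\frac fu+\frac{\nabla u\cdot\nabla u}{u^2}.$$
Hence
$$\int_E(|\Gamma|^2+|g|)\le8\varepsilon^2+2\varepsilon\le1.\tag{9}$$

*Step 2: the negligible set.* Take $v_k\in C_c^\infty(\Omega)$ converging to $u$ in $H^1$ and a.e., with $\|v_k-1\|_{H^1(Q)}\le2\varepsilon$ for all $k$. The compact sets
$$F_k=\{x\in\bar Q:|v_k-1|\ge1/4\}$$
contain $\bar Q\setminus\Omega$.

By reflection and a fixed cutoff, extend $|v_k-1|$ from $\bar Q$ to a nonnegative $w_k\in\operatorname{Lip}_c(2Q)$ with $\|\nabla w_k\|\le C_n\varepsilon$. The function $\min\{1,8(w_1+w_k)\}$ equals $1$ near $F_1\cup F_k$. So
$$\operatorname{cap}(F_1\cup F_k)\le(16C_n\varepsilon)^2.$$
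For small $\varepsilon(n,\gamma)$, all the sets $F_1\cup F_k$ are therefore negligible.

Since $Q\setminus F_1\subset\operatorname{supp}v_1\Subset\Omega$, the function $|\Gamma|^2+|g|$ is integrable on $Q\setminus F_1$. Almost every point of $Q\setminus E$ lies in $F_k$ for all large $k$. Dominated convergence and (9) give
$$\mu(Q)\le\limsup_{k\to\infty}\int_{Q\setminus(F_1\cup F_k)}(|\Gamma|^2+|g|)\le1,$$
a contradiction. ∎

The next lemma is a qualitative form of an estimate in [MS, §3].

**Lemma 7.** *Let $Q$ be a unit cube. There are $c_0,C_0>0$ and $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$, depending only on $n$ and $\gamma$ (up to translation), with the following property. For every negligible $F$ there is $\phi\in\operatorname{Lip}_c(Q\setminus F)$ such that*
$$0\le\phi\le1,\qquad\chi\phi=\phi,\qquad\|\phi\|\ge c_0,\qquad\|\nabla\phi\|\le C_0.$$

*Proof.* Put $\gamma'=(1+\gamma)/2$. Consider all $h\in\operatorname{Lip}_c(2Q)$ with $0\le h\le1$ and $\|\nabla h\|^2\le\gamma'\operatorname{cap}\bar Q$. We claim that $\|1-h\|_{L^2(Q)}\ge2c_0$ for all of them, with some $c_0>0$.

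Otherwise a weak limit gives a real $h\in H^1_0(2Q)$ with the same energy bound and $h=1$ a.e. on $Q$. Let $h_*$ be admissible in the definition of $\operatorname{cap}\bar Q$. Then $h-h_*$ vanishes a.e. outside the Lipschitz open set $2Q\setminus\bar Q$, so it is an $H^1$ limit of real functions in $C_c^\infty(2Q\setminus\bar Q)$. Adding $h_*$ to these and truncating to $[0,1]$ shows that $\operatorname{cap}\bar Q\le\|\nabla h\|^2$. This contradicts $\gamma'<1$ and proves the claim.

Fix $\chi_0\in C_c^\infty(Q)$ with $0\le\chi_0\le1$ and $\|1-\chi_0\|_{L^2(Q)}\le c_0$. Fix $\chi$ equal to $1$ on $\operatorname{supp}\chi_0$. Given $F$, choose $h$ as above with $h=1$ near $F$, and take $\phi=\chi_0(1-h)$. ∎

**Lemma 8.** *Let $Q$ have side $d$ and $\mu(Q)\le Kd^{n-2}$. There is a nonzero $u\in D(L)$, with $u$ and $Lu$ supported in $Q$, such that*
$$\|Lu\|\le C_2d^{-2}\|u\|.$$
*The constant $C_2$ depends only on $n,\gamma,\kappa,K$ and an upper bound for $bd^2$.*

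*Proof.* All constants below have the stated dependence. Choose a negligible $F$ and a representation $V=\operatorname{div}\Gamma+g$ in $Q\setminus F$ with
$$\int_{Q\setminus F}(|\Gamma|^2+|g|)\le K+1.$$
Take $\phi$ and $\chi$ from Lemma 7, and set
$$w=(aL+b+1)^{-1}\phi,\qquad\delta=\|w\|_{H^1}>0,\qquad u=\chi w.$$
By (7),
$$\kappa\delta^2\le\operatorname{Re}(\phi,w)=\operatorname{Re}(\phi,u)\le\|u\|\le\delta.\tag{10}$$
So $\delta\le1/\kappa$, and (6) gives $\|Lu\|\le C$. By (10), it remains to bound $\delta$ from below.

Assume $\delta\le1$. Put $t=\sqrt\delta$ and $\psi=\phi\,\eta_t(w)\in\mathcal T_w$. By (5),
$$\|\nabla\psi\|\le C_0+1,\qquad|w\psi|\le t,\qquad\|\nabla(w\psi)\|\le C_0t+3\delta\le(C_0+3)t.$$
Since $w\psi$ has compact support in $Q\setminus F$,
$$|\langle V,w\psi\rangle|\le\sqrt{K+1}\,(C_0+3)t+(K+1)t.$$
Equation (4) for $w$ now gives
$$\int\phi\psi=\Big|a\int\nabla w\cdot\nabla\psi+a\langle V,w\psi\rangle+(b+1)\int w\psi\Big|\le Ct.$$
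On the other hand, Chebyshev's inequality gives
$$\int\phi\psi\ge\|\phi\|^2-|\{|w|>t\}|\ge c_0^2-\delta^2/t^2\ge c_0^2-t.$$
Hence $t\ge c_0^2/(C+1)$, as required. ∎

## 5. Proofs of Theorems 1 and 2

**The estimate (3).** Choose $c\in(0,1]$ with $C_1(2c/\kappa+c^2)<1$, and let $bd^2\le c$. Suppose $N(cd^{-2})>\mathcal N_K(d)$. Then there is a nonzero $u\in D(L)$ with $\|Lu\|\le cd^{-2}\|u\|$ and with mean zero on every cube counted by $\mathcal N_K(d)$.

On those cubes (8) holds by Poincaré's inequality. On all other lattice cubes it holds by Lemma 6. By (7), $d^2\|\nabla u\|^2\le(2c/\kappa)\|u\|^2$. Summing (8) over the lattice gives
$$\|u\|^2\le C_1(2c/\kappa+c^2)\|u\|^2,$$
a contradiction.

For the second inequality in (3), apply Lemma 8 to each counted cube. The resulting functions have disjoint supports, and so do their images under $L$. Thus $\|Lu\|\le C_2d^{-2}\|u\|$ on their linear span. The spectral theorem gives $N(C_2d^{-2})\ge\mathcal N_K(d)$.

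**Theorem 1.** The resolvent is compact exactly when $D(L)=D(|L|)$, with the graph norm, embeds compactly in $L^2$. This means that $N(\lambda)<\infty$ for all $\lambda$.

If the condition of Theorem 1 holds, then $\mathcal N_1(d)<\infty$ for all $d$, and (3) gives compactness. If it fails, then $\mu$ is bounded on an infinite sequence of disjoint cubes of equal size. Lemma 8 then gives an orthonormal sequence that is bounded in the graph norm, so the resolvent is not compact.

**Theorem 2(a).** Either condition in (a) implies compactness, so by Theorem 1 we may assume that all $\mathcal N_K(d)$ are finite. Let $\sigma_j$ be the eigenvalues of $|L|$. For $z$ in the resolvent set, $(|L|+1)(L-z)^{-1}$ is bounded and boundedly invertible. So $(L-z)^{-1}\in\mathfrak S_p$ if and only if $\sum_j(1+\sigma_j)^{-p}<\infty$. For each fixed $c'>0$, this is equivalent to $\sum_k4^{-kp}N(c'4^k)<\infty$. Now apply (3).

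**Theorem 2(b).** Let $\sigma=\inf\operatorname{spec}|L|$. By (3), $\mathcal N_K(d)>0$ implies $\sigma\le Cd^{-2}$, and $\mathcal N_K(d)=0$ implies $\sigma\ge cd^{-2}$. Hence $cd_*^{-2}\le\sigma\le Cd_*^{-2}$.

If $\sigma=0$, then $L$ has no bounded inverse. If $\sigma>0$, then $\|(aL+\lambda)^{-1}\|\le2/\sigma$ for all small $\lambda>0$. A Neumann series shows that $L$ is invertible, and then $\|L^{-1}\|=1/\sigma$. ∎

## 6. Proof of Theorem 3

We use $\|v\|_\infty^2\le2\|v\|\|v'\|$ for $v\in H^1(\mathbb R_+)$. It implies, for every $\varepsilon>0$,
$$\|v\|_\infty\|v'\|+\|v\|_\infty^2\le\varepsilon\|v'\|^2+C_\varepsilon\|v\|^2.\tag{11}$$

**Step 1: (1) and (2) imply (G).** If $\beta-\alpha\le\pi$, enlarge $[\alpha,\beta]$ to a closed interval of length $\pi$ inside $(-\pi,\pi)$. This gives $a$ with $|a|=1$, $\operatorname{Re}a>0$ and $\operatorname{Re}(az)\ge0$ on $\Sigma_{\alpha,\beta}$. The case (1) follows at once.

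In the case (2), put $\sigma=\operatorname{Re}(as)$ and $h=|f_1|+|f_2|$. On an interval $I\subset\mathbb R_+$ of length at most $d_0$ define
$$m(x)=\sup\{\sigma(t)-h(t):t\in I,\ t\le x\}.$$
This function is nondecreasing, and (2) gives $|\sigma-m|\le h$. So for $v\in C_c^\infty(I)$,
$$\operatorname{Re}\big(a\langle q,|v|^2\rangle\big)=-\int\sigma\,(|v|^2)'\ge-2\|h\|_{L^2(I)}\|v\|_\infty\|v'\|\ge-\tfrac12(\operatorname{Re}a)\|v'\|^2-C\|v\|^2,$$
uniformly in $I$. Take a smooth partition $\sum\chi_j^2=1$ consisting of translates of one function, with supports shorter than $d_0$. Summing the last inequality over $v=\chi_j\phi$ gives (G).

**Step 2: the inequality up to the boundary.** Put
$$\mathfrak t(y,\phi)=\int_0^\infty\big(y'\phi'-s\,(y\phi)'\big),\qquad\mathfrak t[y]=\mathfrak t(y,\bar y).$$
We claim that for every $\vartheta\in\mathbb C$ there is $b'\geq0$ such that
$$\operatorname{Re}\big[a(\mathfrak t[y]+\vartheta|y(0)|^2)\big]\ge\tfrac\kappa2\|y'\|^2-b'\|y\|^2\tag{12}$$
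for all $y\in H^1(\mathbb R_+)$ with bounded support.

Testing (G) with $e^{i\xi x}\phi$ and letting $\xi\to\infty$ shows that $\operatorname{Re}a\ge\kappa$. Choose smooth real $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ on $[0,x_0+1]$ and $\chi_1=0$ on $[x_0+2,\infty)$. Then
$$\mathfrak t[y]=\sum_j\big(\mathfrak t[\chi_jy]-\|\chi_j'y\|^2\big),\qquad\|y'\|^2\le\sum_j\|(\chi_jy)'\|^2.$$
Apply (G) to $\chi_2y$. For $v=\chi_1y$, the potential and boundary terms have total modulus at most
$$2\|s\|_{L^2(0,x_0+2)}\|v\|_\infty\|v'\|+|\vartheta|\|v\|_\infty^2,$$
which is absorbed by (11). This proves (12).

In particular, (G) holds on $\Omega=(0,\infty)$, with new constants. Let $L$ be the corresponding operator of Section 3.

**Step 3: boundary conditions.** For $y\in\mathscr D$ and $\phi\in H^1(\mathbb R_+)$ with bounded support, integration by parts gives
$$\int l(y)\phi=\mathfrak t(y,\phi)+y^{[1]}(0)\phi(0).\tag{13}$$
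If $U(y)=0$, then $y^{[1]}(0)\overline{y(0)}=\vartheta|y(0)|^2$. Here $\vartheta=-A/B$ if $B\neq0$, and $\vartheta=0$ otherwise.

Put $\chi=\eta(x/R)$ and $v=\chi y$, and take $\phi=\chi^2\bar y$ in (13). Since
$$y'(\chi^2\bar y)'=(v'-\chi'y)(\bar v'+\chi'\bar y),$$
inequality (12) gives
$$\tfrac\kappa2\|v'\|^2\le\operatorname{Re}\Big[a\int l(y)\chi^2\bar y\Big]+(b'+R^{-2})\|y\|^2+2R^{-1}\|v'\|\|y\|.$$
Letting $R\to\infty$, we find that $y\in H^1$ and $\operatorname{Re}(aL_Uy,y)\ge-b'\|y\|^2$. Consequently $L_U-z$ is injective for $z=-\bar a\lambda$ with $\lambda$ large.

In dimension one $\mathcal T_u=\mathcal T$, so (4) says that $l(u)=f$ in distributions. Together with the $H^1$ property just proved, this shows that $L$ is the operator $L_U$ with $U(y)=y(0)$.

Now take a general $U$ and $z$ as above, and let $R_z=(L-z)^{-1}$. Cutting off a solution of $l(y)=0$ gives $y_0\in\mathscr D$ with $y_0(0)=1$. The function $\psi=y_0-R_z(l-z)y_0$ satisfies $l(\psi)=z\psi$ and $\psi(0)=1$. By injectivity, $U(\psi)\ne0$. Therefore
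$$(L_U-z)^{-1}f=R_zf-\frac{U(R_zf)}{U(\psi)}\,\psi.$$
The functional $f\mapsto U(R_zf)$ is bounded, by (13) and (7). So the resolvents of $L_U$ and $L$ differ by an operator of rank at most one, and it suffices to treat $L$.

**Step 4: computing $\mu$.** Take $\gamma=1/4$ and $Q=(x,x+d)$ with $x>0$. We have $\operatorname{cap}\bar Q=4/d$, while every point has capacity at least $2/d$. So only the empty set is negligible.

The choice $\Gamma=s-c$, $g=0$ gives $\mu(Q)\le\omega(x,d)$. Conversely, if $q=\Gamma'+g$ in $Q$, then $s(t)-c=\Gamma(t)+\int_x^tg$ for some constant $c$. Thus
$$\mu(Q)\le\omega(x,d),\qquad\omega(x,d)^{1/2}\le\mu(Q)^{1/2}+d^{1/2}\mu(Q).$$
So the condition of Theorem 1 is equivalent to (O). The same inequalities give
$$\mathcal N_1(d)\le\#\{j\ge1:\omega(jd,d)\le4/d\}\le\mathcal N_4(d),$$
and Theorem 2(a) finishes the proof. ∎

## 7. Proof of Theorem 4

The potential $-x$ satisfies (O), since $\omega(x,d)\sim x^2d^3/12$. The Airy function $y=\operatorname{Ai}(-x)$ solves $-y''-xy=0$, and
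$$y=\pi^{-1/2}x^{-1/4}\big(\cos(\tfrac23x^{3/2}-\tfrac\pi4)+o(1)\big),\qquad y'=O(x^{1/4}).$$
Let $J_0=[0,2]$ and $J_k=[2^k,2^{k+1}]$ for $k\ge1$. Fix a nonzero $\chi\in C_c^\infty(1,2)$ and put $\chi_k(x)=\chi(2^{-k}x)$. For all large $k$,
$$\|2\chi_k'y'+\chi_k''y\|<\|\chi_ky\|,\tag{14}$$
because the left side is $O(2^{-k/4})$ and the right side is of order $2^{k/4}$.

The left side of (14) equals $\|l(\chi_ky)\|$. After normalization, the functions $\chi_ky$ form an orthonormal sequence in the minimal domain that is bounded in the graph norm. So no extension has compact resolvent. This settles the case $-1\in\Sigma$.

If $\Sigma$ has opening greater than $\pi$, there is $e\ne0$ such that $e$ and $-e$ are both interior points of $\Sigma$. Choose $T_k>0$ so large that $-x\pm T_ke\in\Sigma$ for all $x\in J_k$. On $J_k$ let $r$ be a continuous sawtooth function with slopes $\pm T_ke$, vanishing at the endpoints, with $\sup_{J_k}|r|\le\varepsilon_k\le1$. Put $q=-x+r'$. This potential takes values in $\Sigma$, and it satisfies (O) because $r$ is bounded.

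With $Z=Y'-rY$, the equation $Y''=qY$ becomes
$$Y'=rY+Z,\qquad Z'=-(x+r^2)Y-rZ.$$
Let $Y_k$ be its solution on $J_k$ with the same Cauchy data as $y$ at $2^k$. As $\varepsilon_k\to0$, the coefficients of the system converge uniformly to those for $r=0$. Hence $Y_k\to y$ in $C^1(J_k)$. For each large $k$, choose $\varepsilon_k$ so small that (14) holds with $Y_k$ in place of $y$. The previous argument then applies to the functions $\chi_kY_k$. ∎

## 8. Two examples

**Tumanov's counterexample.** In [T1, Theorem 3], $q$ takes the values $\pm ik$ alternately on $n_k$ equal parts of $I_k=[\pi(k-1),\pi k)$. It is shown there that a suitable choice of $n_k$ destroys compactness. Theorem 3 gives the exact answer: *the resolvent is compact if and only if $n_k=o(k)$.*

Indeed, $s$ has oscillation $\pi k/n_k$ on $I_k$, so (O) requires $k/n_k\to\infty$. Conversely,
$$|\{x\in I_k:|s-c|\le M\}|\le2Mn_k/k$$
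for all $c$ and $M$, so $n_k=o(k)$ implies (O).

**An oscillating potential in $\mathbb R^n$.** Let $r=|x|$ and
$$V=i\,r^{\nu+\tau}\sin r^{\nu+1},\qquad\nu>0,\quad\tau>-\nu.$$
*The resolvent is compact if and only if $\tau>0$. For $0<\tau\le\nu$,*
$$N(\lambda)\asymp\lambda^{\frac n2(1+1/\tau)}\qquad(\lambda\to\infty).$$
This is the growth rate for $-\Delta+|x|^{2\tau}$, although the amplitude of $V$ is $|x|^{\nu+\tau}$.

To prove this, let $Q$ have side $d\le1$ and center at distance $R\ge2\sqrt n$ from the origin. The field
$$\Gamma=-\frac{i}{\nu+1}\,r^\tau\cos(r^{\nu+1})\,\frac xr$$
satisfies $V-\operatorname{div}\Gamma=O(r^{\tau-1})$. Hence $\mu(Q)\le Cd^n(1+R^{2\tau})$. For $\tau\le0$, Theorem 1 excludes compactness. For $\tau>0$, we get $\mathcal N_1(d)\ge cd^{-n-n/\tau}$ for small $d$.

Conversely, let $\tau>0$, $\mu(Q)\le d^{n-2}$ and $dR^\nu\ge1$. Choose $F,\Gamma,g$ in the definition of $\mu(Q)$ with integral at most $2d^{n-2}$. Let $\phi$ be the rescaled function from Lemma 7, and put
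$$\psi=(dR^\nu)^{-1}\phi\sin r^{\nu+1}.$$
Then $|\psi|\le1$ and $\|\nabla\psi\|\le Cd^{n/2-1}$, so $|\langle V,\psi\rangle|\le Cd^{n-2}$.

Since $dR^\nu\ge1$, polar coordinates give
$$|\{x\in Q:|\sin r^{\nu+1}|\le t\}|\le Ctd^n.$$
Together with $\int\phi\ge c_0^2d^n$, this yields $\int\phi\sin^2r^{\nu+1}\ge cd^n$. Hence $|\langle V,\psi\rangle|\ge cR^\tau d^{n-1}$, and so $R^\tau\le C/d$.

Every counted cube therefore has $R\le C\max\{d^{-1/\tau},d^{-1/\nu}\}$. Thus $\mathcal N_1(d)<\infty$ for $d\le1$, and $\mathcal N_1(d)\asymp d^{-n-n/\tau}$ as $d\to0$ when $\tau\le\nu$. Both assertions follow from (3).
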